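# EULER CHARACTERISTICS OF INDUCED SUBCOMPLEXES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $K$ be a simplicial complex on $n$ vertices whose induced subcomplexes on $m$ vertices have Euler characteristic $O(m^d)$. Kalai and Meshulam conjectured that $K$ has a face of linear size whenever a positive fraction of its $(d+1)$-sets are faces. We disprove this in every degree $d\ge0$, using complexes all of whose induced subcomplexes have Euler characteristic $0$ or $1$. In particular, the case $d=0$, which holds for graphs by a theorem of Scott and Seymour, fails for $3$-uniform hypergraphs.

The hypotheses do force a face of size $c\sqrt n$. Moreover, in degree zero the only obstruction is the presence of nonempty induced subcomplexes of Euler characteristic $0$.

We also prove a homological coloring criterion which strengthens a bound of Aharoni and Berger.

## INTRODUCTION

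Let $K$ be a simplicial complex on a set $V$ of $n$ vertices, and let $K_W$ be the subcomplex induced on $W\subseteq V$. We write $e(K)$ for the Euler characteristic, $r(K)$ for the largest cardinality of a face, and $\chi(K)$ for the *chromatic number*, which is the least number of faces covering $V$. If $K$ is the nerve of a family of convex sets in $\mathbb R^d$ and a positive fraction of the $(d+1)$-subsets of $V$ are faces, then $r(K)$ is linear in $n$. This is the fractional Helly theorem of Katchalski and Liu [KL79]. It extends to $d$-Leray complexes (cf. [AKMM02]), and Matoušek [Mat04] proved a version for set systems of bounded VC-dimension.

Kalai and Meshulam conjectured that polynomial growth of the total Betti numbers of the complexes $K_W$ suffices for such a theorem [Kal04]. They further conjectured that one can replace the total Betti number by the Euler characteristic, see [BK22]. This second conjecture is our subject.

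**Conjecture** (Kalai and Meshulam). *Let $d\ge0$ be an integer and let $C,\alpha>0$. There exists $\beta>0$ such that $r(K)\ge\beta n$ for every complex $K$ on $n$ vertices which satisfies:*

*(a) $|e(K_W)|\le C|W|^d$ for every nonempty $W\subseteq V$, and*

*(b) $K$ has at least $\alpha\binom n{d+1}$ faces of cardinality $d+1$.*

Using the reduced Euler characteristic instead only changes $C$. For $d=0$ and $\alpha\le1$, condition (b) is automatic. In this degree the conjecture is known for independence complexes of graphs. Bonamy, Charbit and Thomassé [BCT14] bounded the chromatic number of graphs with no induced cycle of length divisible by three, and Scott and Seymour [SS19] proved that for graphs condition (a) bounds $\chi(K)$ in terms of $C$. See also [CSSS20]. For general complexes we address four questions:

(1) Is the conjecture true, at least in degree zero?
(2) How large a face do its hypotheses guarantee?
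(3) Which values of the Euler characteristic are responsible for a failure?
(4) What does homology detect that the Euler characteristic misses?

The first answer is negative in every degree (Theorem 2.1). Our counterexamples have $\alpha=1$, and their Euler characteristics take only the values $0$ and $1$. For $d=0$ they are independence complexes of $3$-uniform hypergraphs, so the theorem of Scott and Seymour fails at the first uniformity beyond graphs. Imposing the hypothesis on all links does not repair the conjecture (Proposition 2.2).

For the second question, we show that $r(K)\ge c\sqrt n$ and that the exponent $1/2$ cannot be replaced by a number larger than $\log_63\approx0.613$ (Theorem 3.1). We do not determine the optimal exponent.

The third question has a complete answer in degree zero. Let $A$ be a finite set of integers containing $1$. The complexes with $e(K_W)\in A$ for all $W\neq\emptyset$ satisfy the conjecture if and only if $0\notin A$, and then they even have $\chi(K)\le|A|$ (Theorem 4.1).

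For the last question, we give a sufficient condition for $\chi(K)\le p$ in terms of symmetric powers of homology (Theorem 5.1). It yields the Betti number version of the conjecture in degree zero under an additional assumption on the odd-dimensional homology (Corollary 5.2). We do not settle the Betti number version in general, and our counterexamples do not apply to it (Example 2.3).

Most of the proofs regard $W\mapsto e(K_W)$ as a polynomial of degree $r(K)$ on the Boolean cube. Substituting one complex into another composes these polynomials. The Boolean functions which arise are familiar in complexity theory. They include the iterated not-all-equal function of Nisan and Szegedy [NS94] and the iterates of a function of Kushilevitz (cf. [NW95]). What we need is that all these iterates are Euler characteristics of induced subcomplexes.

Section 1 introduces the polynomial and the substitution. The counterexample is given in Section 2, and Section 3 estimates the largest face. Prescribed sets of values are treated in Section 4 and the homological criterion in Section 5.

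## 1. Preliminaries and notation

All complexes are finite, contain the empty face, and contain every vertex as a face. Thus $K_\emptyset=\{\emptyset\}$ and $e(K_\emptyset)=0$. We call $K$ *$q$-uniform* if all its minimal nonfaces have $q$ elements. Equivalently, $K$ is the independence complex of a $q$-uniform hypergraph, and then $\chi(K)$ is the chromatic number of that hypergraph. One always has $\chi(K)\ge n/r(K)$. Homology is taken with rational coefficients.

### 1.1. The Euler polynomial.

For $\sigma\subseteq V$ put $x^\sigma:=\prod_{v\in\sigma}x_v$, and let $\mathbf 1_\sigma\in\{0,1\}^V$ be the indicator vector.

**Definition 1.1.** The *Euler polynomial* of $K$ is
$$E_K(x):=\sum_{\emptyset\ne\sigma\in K}(-1)^{|\sigma|-1}x^\sigma .$$
We call $K$ *Boolean* if $e(K_W)\in\{0,1\}$ for all $W\subseteq V$.

The polynomial $E_K$ is multilinear of degree $r(K)$, and $E_K(\mathbf 1_W)=e(K_W)$. So $K$ is Boolean exactly when $E_K$ maps $\{0,1\}^V$ to $\{0,1\}$.

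### 1.2. Substitution.

The following operation is the usual lexicographic product, written for complexes.

**Definition 1.2.** Let $K$ and $L$ be complexes on $V$ and $U$. For $F\subseteq V\times U$, the *fiber* over $v\in V$ is $F_v:=\{u:(v,u)\in F\}$, and the *support* is $\{v:F_v\ne\emptyset\}$. The complex $K[L]$ consists of those $F$ whose support lies in $K$ and whose fibers all lie in $L$. We let $K^{(0)}$ be a single vertex and set $K^{(h)}:=K[K^{(h-1)}]$ for $h\ge1$.

**Lemma 1.3.** *Let $K$ and $L$ be as above, and write $\mathbf x_v:=(x_{(v,u)})_{u\in U}$.*

*(1) $E_{K[L]}=E_K\big((E_L(\mathbf x_v))_{v\in V}\big)$.*

*(2) If $K$ and $L$ are Boolean, then so is $K[L]$.*

*(3) $r(K[L])=r(K)\,r(L)$.*

*(4) If $K$ and $L$ are $q$-uniform, then so is $K[L]$.*

*Proof.* Grouping the faces of $K[L]$ by their support gives
$$1-E_{K[L]}=\sum_{\sigma\in K}\ \prod_{v\in\sigma}\Big(\sum_{\emptyset\ne\tau\in L}(-1)^{|\tau|}\mathbf x_v^\tau\Big)=\sum_{\sigma\in K}(-1)^{|\sigma|}\prod_{v\in\sigma}E_L(\mathbf x_v).$$
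This proves (1), and (2) follows because a composition of Boolean functions is Boolean. Part (3) is immediate from the definition.

For (4), a set with fewer than $q$ elements has a support and fibers with fewer than $q$ elements, so it is a face. Now let $F$ be a nonface. If a fiber $F_v$ contains a minimal nonface $N$ of $L$, then $F$ contains the nonface $\{v\}\times N$. Otherwise the support of $F$ contains a minimal nonface $N$ of $K$, and choosing one element of $F$ over each vertex of $N$ gives a nonface. In both cases $F$ contains a nonface with $q$ elements. □

## 2. A counterexample in every degree

The next theorem disproves the conjecture.

**Theorem 2.1.** *Let $q\ge3$ be odd and let $h\ge1$. There exists a $q$-uniform complex $K$ on $n=q^h$ vertices such that*

*(1) $e(K_W)\in\{0,1\}$ for every set $W$ of vertices,*

*(2) every set of at most $q-1$ vertices is a face, and*

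*(3) $r(K)=(1-1/q)^h\,n$.*

*Consequently, the conjecture of Kalai and Meshulam fails for every $d\ge0$, already with $C=\alpha=1$. Moreover, there are $3$-uniform Boolean complexes of arbitrarily large chromatic number.*

*Proof.* Let $D$ be the complex of proper subsets of $\{1,\dots,q\}$. It is $q$-uniform and $r(D)=q-1$. Its nonempty proper induced subcomplexes are simplices, and $D$ itself is a sphere of odd dimension $q-2$. Hence $D$ is Boolean.

Set $K:=D^{(h)}$. By Lemma 1.3, $K$ is Boolean and $q$-uniform, and $r(K)=(q-1)^h$. This gives (1), (2) and (3).

Given $d$, choose an odd $q\ge\max(3,d+2)$. Then (1) and (2) imply conditions (a) and (b) with $C=\alpha=1$, whereas $r(K)/n\to0$ as $h\to\infty$. Finally, for $q=3$ we obtain $\chi(K)\ge(3/2)^h$. □

In the independence complex of a graph, each link is an induced subcomplex. So for graphs condition (a) also controls the links, and one might suspect that this is what is missing in general. It is not.

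**Proposition 2.2.** *Let $K=D^{(h)}$ be as above. Every induced subcomplex of every link in $K$ has reduced Euler characteristic $-1$, $0$ or $1$.*

*Proof.* The link of the empty face is covered by Theorem 2.1. For a nonempty set $\sigma$ of vertices write $\partial_\sigma:=\prod_{v\in\sigma}\partial/\partial x_v$. If $\sigma$ is a face and $W$ is a set of vertices of its link, then
$$(\partial_\sigma E_K)(\mathbf 1_W)=(-1)^{|\sigma|-1}\sum_{\tau\in(\operatorname{lk}\sigma)_W}(-1)^{|\tau|}.$$
It therefore suffices to show that every $\partial_\sigma E_K$ takes values in $\{-1,0,1\}$ on the cube.

Since $q$ is odd, $E_D=1-\prod_v(1-x_v)-\prod_vx_v$, and so
$$\partial_\sigma E_D=-(-1)^{|\sigma|}\prod_{v\notin\sigma}(1-x_v)-\prod_{v\notin\sigma}x_v .$$
This vanishes if $|\sigma|=q$. Otherwise at most one of the two products is nonzero at any point of the cube. Thus $D$ has the required property.

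Suppose that $L$ is Boolean and has this property, and let $F$ be a nonempty set of vertices of $D[L]$ with support $\sigma$. Lemma 1.3 and the multilinearity of $E_D$ give
$$\partial_FE_{D[L]}=(\partial_\sigma E_D)\big((E_L(\mathbf x_v))_v\big)\cdot\prod_{v\in\sigma}(\partial_{F_v}E_L)(\mathbf x_v).$$
On the cube, every factor lies in $\{-1,0,1\}$. The claim follows by induction on $h$. □

The small Euler characteristics are the result of cancellation between large Betti numbers.

**Example 2.3.** In $D^{(2)}$, let $B$ be the set of all vertices over one vertex of $D$, and let $Y$ consist of one vertex over each of the other $q-1$ vertices. The complex $X$ induced on $B\cup Y$ is obtained from the sphere $\partial B*\partial Y$ by attaching the simplex $Y$ along its boundary. Hence $X\simeq S^{2q-4}\vee S^{q-2}$.

Since $D$ contains an edge, $D[L]$ contains the join $L*L$ as an induced subcomplex. So for $h\ge2$, the complex $D^{(h)}$ contains an induced join of $2^{h-2}$ copies of $X$. This join has $(2q-1)2^{h-2}$ vertices and total reduced Betti number $2^{2^{h-2}}$. In particular, the Betti numbers of our examples are not polynomially bounded.

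## 3. The size of the largest face

Although the hypotheses of the conjecture do not give a face of linear size, they give one of polynomial size. Both exponents in the following theorem are independent of $d$.

**Theorem 3.1.** *Let $d\ge0$.*

*(1) If $K$ has $n\ge d+1$ vertices and satisfies conditions (a) and (b), then*
$$r(K)^2\ \ge\ \frac{\alpha\,n}{2(d+1)^{d+1}\big(C(d+1)^d+3\big)}.$$

*(2) For infinitely many $n$ there is a $3$-uniform Boolean complex $K$ on $n$ vertices which satisfies (b) with $\alpha=\frac12\,6^{-d(d+1)/2}$ and has $r(K)=n^{\log_63}$.*

We adapt the argument by which Nisan and Szegedy [NS94] bound sensitivity in terms of degree. It relies on Markov's inequality (cf. [BE95, Chapter 5]): if a real polynomial $R$ of degree at most $r$ satisfies $|R|\le M$ on $[0,n]$, then $|R'|\le2r^2M/n$ on $[0,n]$. We also need a standard moment estimate.

**Lemma 3.2.** *A binomial random variable $X$ with mean $\mu$ satisfies $\mathbb E[X^d]\le(\mu+d)^d$, where $0^0:=1$.*

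*Proof.* Let $X'$ be binomial with the same success probability and one trial fewer. For $a\ge0$ and $k\ge1$,
$$\mathbb E[(X+a)^k]=a\,\mathbb E[(X+a)^{k-1}]+\mu\,\mathbb E[(X'+a+1)^{k-1}]\le(\mu+a)\,\mathbb E[(X+a+1)^{k-1}].$$
Iterating gives $\mathbb E[X^d]\le\mu(\mu+1)\cdots(\mu+d-1)$. □

*Proof of Theorem 3.1.* (1) Put
$$Q(x):=E_K(x/n,\dots,x/n)=\sum_jc_jx^j .$$
For $j\ge1$, the number $|c_j|n^j$ counts the faces of cardinality $j$. Hence $|c_j|\le1/j!$ for all $j$, and condition (b) gives
$$|c_{d+1}|\ge\alpha\binom n{d+1}n^{-(d+1)}\ge\alpha(d+1)^{-(d+1)} .$$

For $x\in[0,n]$, let $W$ contain each vertex independently with probability $x/n$. Then $Q(x)=\mathbb E[e(K_W)]$. By (a) and Lemma 3.2, it follows that $|Q(x)|\le C(x+d)^d$.

Consider the polynomial $R(x):=\sum_{j\ge d}c_jx^{j-d}$, which has degree at most $r(K)$. On $[0,1]$ we have $|R|\le\sum_j1/j!<3$. For $x\in[1,n]$,
$$|R(x)|\le\frac{|Q(x)|}{x^d}+\sum_{j<d}|c_j|\le C(d+1)^d+3 .$$
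Since $R'(0)=c_{d+1}$, Markov's inequality gives the stated bound.

(2) Let $P$ be the six-vertex triangulation of the projective plane, with facets
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 245,\ 246,\ 346,\ 356 .$$
Its Euler polynomial is Kushilevitz's function [NW95], also known as the hemi-icosahedron function [OD14].

Each vertex lies in five facets and each pair of vertices lies in two. So each set of five vertices contains $5$ facets, and each set of four vertices contains $10-5-5+2=2$. In particular, every $4$-set contains a missing triangle, and $P$ is $3$-uniform. The same counts show that $e(P_W)$ equals $1$ for $|W|\in\{1,2,6\}$, equals $0$ for $|W|\in\{0,4,5\}$, and is $0$ or $1$ for $|W|=3$. Thus $P$ is Boolean. By Lemma 1.3, $K:=P^{(h)}$ is a $3$-uniform Boolean complex with $n=6^h$ and $r(K)=3^h$.

It remains to check (b). Let $a_t(h)$ be the probability that $t$ independent uniformly random vertices of $P^{(h)}$ form a face, where repetitions are allowed. Then $a_1(h)=a_t(0)=1$. Let $t\ge2$ and $h\ge1$. With probability $5\cdot6^{-(t-1)}$, the first $t-1$ vertices lie over a common vertex of $P$ and the last lies over a different one. As all pairs are faces of $P$, in this event the $t$ vertices form a face exactly when the first $t-1$ do. Therefore
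$$a_t(h)\ge6^{-(t-1)}a_{t-1}(h-1),$$
and induction yields $a_t(h)\ge6^{-t(t-1)/2}$ for all $h$.

A repetition occurs with probability at most $\binom t2/n$. Hence the proportion of $t$-sets which are faces is at least $6^{-t(t-1)/2}-\binom t2/n$. Taking $t=d+1$ and $h$ large finishes the proof. □

## 4. Prescribed values of the Euler characteristic

For $A\subseteq\mathbb Z$, let $\mathcal K(A)$ be the class of complexes with $e(K_W)\in A$ for all nonempty $W$. Since a point has Euler characteristic $1$, only sets containing $1$ are of interest. We determine the finite sets for which the conjecture holds in degree zero.

**Theorem 4.1.** *Let $A\subseteq\mathbb Z$ be finite with $1\in A$. The following are equivalent:*

*(1) $0\notin A$.*

*(2) $\chi(K)\le|A|$ for every $K\in\mathcal K(A)$.*

*(3) There is $\beta>0$ such that $r(K)\ge\beta n$ for every $K\in\mathcal K(A)$ on $n$ vertices.*

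The proof uses the following lemma, which is an instance of the polynomial method of Alon and Füredi [AF93].

**Lemma 4.2.** *Let $G\in\mathbb Q[t]$ have degree at most $s$. If*
$$\sum_{W\subseteq V}(-1)^{|W|}G(e(K_W))\ne0,$$
*then $\chi(K)\le s$.*

*Proof.* The polynomial $G(E_K(x))$ is a linear combination of monomials $x^{\sigma_1}\cdots x^{\sigma_j}$ with $j\le s$ and $\sigma_i\in K$. On the cube, such a monomial agrees with the squarefree monomial $x^S$, where $S=\sigma_1\cup\dots\cup\sigma_j$. The alternating sum of its values is $\sum_{W\supseteq S}(-1)^{|W|}$, which vanishes unless $S=V$. By hypothesis, $S=V$ must occur. □

*Proof of Theorem 4.1.* (1) ⇒ (2) Take $G(t):=\prod_{a\in A}(t-a)$. In the sum of Lemma 4.2, only $W=\emptyset$ contributes, and $G(0)\ne0$.

(2) ⇒ (3) Take $\beta=1/|A|$.

(3) ⇒ (1) If $0\in A$, then $\mathcal K(A)$ contains the complexes of Theorem 2.1. □

The lemma also applies when the Euler characteristics are unbounded.

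**Corollary 4.3.** *Let $\ell$ be a prime. If $\chi(K)\ge\ell$, then $e(K_W)$ is divisible by $\ell$ for some nonempty $W$.*

*Proof.* Suppose not, and take $G(t):=1-t^{\ell-1}$. By Fermat's little theorem, the sum in Lemma 4.2 is congruent to $1$ modulo $\ell$. Hence $\chi(K)\le\ell-1$. □

**Example 4.4.** The complex consisting of $s$ isolated points lies in $\mathcal K(\{1,\dots,s\})$ and has chromatic number $s$. So the bounds in Theorem 4.1 and Corollary 4.3 cannot be improved in general.

## 5. Symmetric powers of homology

Our counterexamples exploit the fact that the Euler characteristic does not distinguish an odd-dimensional sphere from the empty space. Homology does, and this leads to a further coloring criterion.

For $W\subseteq V$, let $H(W)$ be the graded vector space with $H(W)_i:=\widetilde H_{i-1}(K_W)$. Symmetric powers are taken in the graded sense, so that elements of odd degree anticommute.

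**Theorem 5.1.** *Let $p\ge1$. If $\operatorname{Sym}^pH(W)$ vanishes in degree $|W|-1$ for every nonempty $W\subseteq V$, then $\chi(K)\le p$.*

Let $\eta(W)$ be the lowest degree in which $H(W)$ is nonzero, with $\eta(W)=\infty$ if $H(W)=0$. The hypothesis holds if $p\,\eta(W)\ge|W|$ for all nonempty $W$. This special case is the homological form of a bound of Aharoni and Berger [AB06].

The proof follows the pattern of the topological Hall theorem [AH00; Mes01], with a symmetric power in place of a join. We exploit the vanishing of high symmetric powers of odd classes in the same spirit as Kimura [Kim05].

*Proof.* Let $\Lambda(W)$ be the exterior algebra over $\mathbb Q$ on generators $\varepsilon_v$, $v\in W$, of degree one. The derivation $\partial$ with $\partial\varepsilon_v=1$ makes it a graded-commutative differential graded algebra. Order $V$ and write $\varepsilon_\sigma$ for the ordered product of the $\varepsilon_v$ with $v\in\sigma$.

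The elements $\varepsilon_\sigma$ with $\sigma\in K_W$ span a subcomplex $C(W)\subseteq\Lambda(W)$ with homology $H(W)$. Set $A(W):=\operatorname{Sym}^pC(W)$, which is a subcomplex of $A(V)$. By the Künneth formula and the exactness of coinvariants over $\mathbb Q$, the homology of $A(W)$ is $\operatorname{Sym}^pH(W)$. By graded commutativity and the Leibniz rule, multiplication defines a chain map
$$\psi:A(V)\to\Lambda(V),$$
and $\psi(A(W))\subseteq\Lambda(W)$ for all $W$.

We construct a chain map $\varphi:\Lambda(V)\to A(V)$ with $\varphi(\varepsilon_W)\in A(W)$ by induction on $|W|$. Let $\varphi(\varepsilon_\emptyset)$ be the $p$-th power of $\varepsilon_\emptyset$. For $W\ne\emptyset$, the element $\varphi(\partial\varepsilon_W)$ is already defined, and it is a cycle of degree $|W|-1$ in $A(W)$. By hypothesis it is the boundary of an element of degree $|W|$ in $A(W)$, which we take as $\varphi(\varepsilon_W)$.

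We claim that $\psi\varphi$ is the identity. It fixes $\varepsilon_\emptyset$. For $W\ne\emptyset$, the element $\psi\varphi(\varepsilon_W)$ lies in the top degree of $\Lambda(W)$, so it equals $\lambda\varepsilon_W$ for some $\lambda\in\mathbb Q$. By induction,
$$\lambda\,\partial\varepsilon_W=\psi\varphi(\partial\varepsilon_W)=\partial\varepsilon_W\ne0,$$
and thus $\lambda=1$.

In particular, $\varepsilon_V$ lies in the image of $\psi$. Hence $\varepsilon_{\sigma_1}\cdots\varepsilon_{\sigma_p}=\pm\varepsilon_V$ for some faces $\sigma_1,\dots,\sigma_p$, and these faces cover $V$. □

As a consequence, the condition of Aharoni and Berger is needed only for homology in odd dimensions. In even dimensions a bound on the Betti numbers is enough.

**Corollary 5.2.** *Let $b\ge0$ and $s\ge1$ be integers. Assume that for every nonempty $W\subseteq V$,*

*(1) $\sum_{i\text{ even}}\dim\widetilde H_i(K_W)\le b$, and*

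*(2) $|W|\le s(i+1)$ whenever $i$ is odd and $\widetilde H_i(K_W)\ne0$.*

*Then $\chi(K)\le b+s$.*

*Proof.* Choose a homogeneous basis of $H(W)$. By (1), at most $b$ basis elements have odd degree, and their squares vanish. So a nonzero monomial in $\operatorname{Sym}^{b+s}H(W)$ has at least $s$ factors of even degree. By (2), each of these has degree at least $|W|/s$. The monomial therefore has degree at least $|W|$, and Theorem 5.1 applies. □

Our last example shows that this bound is attained for all $b$ when $s\le3$.

**Example 5.3.** For $s=1,2,3$, let $K_s$ be a point, the boundary of a triangle, and the complex $P$ from Section 3, respectively. Their nonempty induced subcomplexes have reduced homology only in dimension one, and only when they have at most $2s$ vertices. Moreover, $\chi(K_s)=s$. For $s=3$ this holds because any two facets of $P$ intersect, while three disjoint edges cover the vertices. Adding $b$ isolated points to $K_s$ gives a complex which satisfies the hypotheses of Corollary 5.2 and has chromatic number $b+s$.
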